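\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\M{\overline{\mathcal M}}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\JJ{\mathbf J}
\def\YY{\mathbf Y}
\def\LL{\mathcal L}
\def\PP{\mathcal P}
\def\OO{\mathcal O}
\def\Z{\mathcal Z}
\def\B{\mathcal B}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\bt{\mathbf t}
\def\ep{\epsilon}
\def\gL{\Lambda}
\def\Td{\operatorname{Td}}
\def\ch{\operatorname{ch}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\Res{\operatorname{Res}}

\title[Virasoro constraints on $\M_{g,n}/S_n$]
{Kawasaki's formula on $\M_{g,n}/S_n$ \\ and a Witten--Kontsevich theorem \\ in quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Givental's description of the big J-function determines the permutation-equivariant quantum K-theory of the point in genus $0$. We extend it to all genera by proving a K-theoretic version of the Witten--Kontsevich theorem. The total descendant potential satisfies explicit Virasoro constraints and Hirota equations, one system of each kind for every character of every finite cyclic group. The Virasoro constraints determine all the invariants, and Givental's theorem is their classical limit. The proof rests on a closed evaluation, in terms of Dedekind sums, of the integrand in Kawasaki's Riemann--Roch formula.
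\end{abstract}

\maketitle

\section*{Introduction}

The input of permutation-equivariant quantum K-theory of the point is a sequence $t=(t_1,t_2,\dots)$ of Laurent polynomials in $q$. For a cycle $o$ of a permutation $\sigma\in S_n$, let $L_o$ be the product of the cotangent line bundles $L_i$, $i\in o$, on the stack $\M_{g,n}$. Extending supertraces multilinearly, put
\[ \F_{g,n}(t)=\frac1{n!}\sum_{\sigma\in S_n}\str_\sigma H^*\Big(\M_{g,n};\ \bigotimes_{o}t_{|o|}(L_o)\Big), \]
\[ \D=\exp\sum_{k>0}\ \sum_{2g-2+n>0}\frac{\ep^{k(2g-2+n)}}{k}\,\F_{g,n}(t_k,t_{2k},t_{3k},\dots). \]
Up to a rescaling of the inputs, $\D$ is the {\em total descendant potential} of \cite{G9}, with $\hbar=\ep^2$. It determines every $\F_{g,n}$ by M\"obius inversion.

Let $\PP$ be the polynomial algebra over $\CC$ generated by the Taylor coefficients of all $t_r$ at all roots of unity. Kawasaki's formula, recalled below, shows that $\D\in 1+\ep\PP[[\ep]]$. Denote by $\nabla_r(q)$ the derivative with respect to $t_r$ in the direction of the function $L\mapsto 1/(1-qL)$. It takes elements of $\PP$ to rational functions of $q$ with poles at roots of unity.

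Let $\gL=\QQ\oplus\gL_+$ be a $\gL_+$-adically complete $\lambda$-algebra with $\Psi^r\gL_+\subset\gL_+^r$, such as the algebra of symmetric functions. Laurent polynomials over $\gL$ are understood in the completed sense, and $\Psi^r$ acts on their coefficients only. The {\em big J-function} of $\bt\in\gL_+[q,q^{-1}]$ is
\[ \J(\bt)=1-q+\bt+\sum_n\nabla_1(q)\F_{0,n}\big|_{t_r=\Psi^r\bt}. \]
The main theorem of Givental's paper \cite{G3} says that its values are the functions
\begin{equation}\label{cone}
(1-q)\,e^{\sum_{k>0}\Psi^k(\nu)/k(1-q^k)}\,p(q),\qquad \nu\in\gL_+,\quad p\in1+\gL_+[q,q^{-1}].
\end{equation}
In cohomology, the corresponding statement is the genus-$0$ part of the Witten--Kontsevich theorem. Givental suggested in \cite{G1} that the Witten--Kontsevich tau-function might have a counterpart in the K-theory of $\M_{g,n}/S_n$. The question of what structure governs $\D$ is raised again in \cite{ACHL}. We answer it by giving both the Virasoro constraints and the bilinear equations.

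The role of $\J$ passes to the sequence of operators
\[ \JJ_r(q)=v_r+t_r+u_r+r\nabla_r(q),\qquad v_r=\frac{1-q}{\ep^r},\quad u_r=\frac{\eta_r}{1-q}, \]
where $\eta_r=1$ for even $r$ and $\eta_r=0$ for odd $r$. We expand them at roots of unity as follows. A {\em sector} is a pair $(M,a)$ with $M\ge1$ and $a\in\ZZ_M$. It determines the numbers
\[ r=\gcd(a,M),\qquad m=M/r,\qquad \beta=r/m, \]
and the primitive $m$th root of unity $\zeta$ with $\zeta^{a/r}=e^{2\pi i/m}$. Every pair $(r,\zeta)$ comes from exactly one sector, and changing $a$ to $-a$ inverts $\zeta$. The {\em localization} of a sequence $f=(f_1(q),f_2(q),\dots)$ is the Laurent expansion at $z=0$ of
\begin{equation}\label{loc}
f^{M,a}(z)=\frac{\sqrt r}{M}\;e^{\pi i\,s(a,M)}\;e^{\beta z/24}\,f_r(\zeta e^{\beta z}).
\end{equation}
Here $s(a,M)=\sum_{j\in\ZZ_M}(\!(j/M)\!)(\!(ja/M)\!)$ is the Dedekind sum, where $(\!(x)\!)=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and $(\!(x)\!)=0$ for $x\in\ZZ$. For a character $\gamma$ of $\ZZ_M$, put $f^{M,\gamma}=\sum_a\gamma(a)f^{M,a}$.

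To a series $Y(z)=\sum_{k\in\ZZ}Y_kz^k$ with operator coefficients we associate
\[ \LL_n[Y]=\frac12\sum_{k+l=-n-1}\frac{:\!Y_kY_l\!:}{(2k-1)!!\,(2l-1)!!}+\frac{\delta_{n,0}}8, \]
\[ X[Y](p)=\ :\!\exp\sum_{k\in\ZZ}\frac{p^{2k+1}}{(2k+1)!!}\,(Y_k\otimes1-1\otimes Y_k)\!:\,. \]
The colons place the $Y_k$ with $k<0$ on the right, and $(2k-1)!!$ means $2^k\Gamma(k+\frac12)/\Gamma(\frac12)$ for all $k\in\ZZ$. For $Y=\JJ^{M,\gamma}$, a given element of $\PP$ is killed by $Y_k$ for all $k\ll0$. So these operators can be applied to series in $\ep$ term by term.

\medskip

{\tt Theorem 1.} {\em For every $M\ge1$ and every character $\gamma$ of $\ZZ_M$:

\smallskip

(i) $\LL_n[\JJ^{M,\gamma}]\,\D=0$ for all $n\ge-1$;

\smallskip

(ii) $\Res_{p=0}\ p^{2n}\,X[\JJ^{M,\gamma}](p)\,(\D\otimes\D)\,dp=0$ for all $n\ge0$.

\smallskip

\noindent The operators in (i) satisfy $[\LL_n,\LL_k]=2(n-k)\LL_{n+k}$, and those with different $(M,\gamma)$ commute. Every common solution of the equations (i) in $\PP[[\ep]]$ lies in $\CC[[\ep]]\,\D$. These equations determine $\F_{g,n}$ for all $g$ and $n$.}

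\medskip

The description (\ref{cone}) follows from the terms of (i) that are most singular in $\ep$. We show this after proving the theorem.

\medskip

{\tt Remark.} The ordinary Euler characteristics were computed in genus $0$ by Lee \cite{Lee} and in genus $1$ by Lee and Qu \cite{LQ}. With permutations, genus $0$ is treated further in \cite{G10,Mi}, and genus $1$ by Tang \cite{Ta}. Amini, Chou, Herr and Lee \cite{ACHL} prove string and dilaton equations in all genera, compute the one-point series in genus $2$, and announce work of Chou on the potentials of genus at most $2$. Milanov and Tonita \cite{MT} found an integrable hierarchy in genus $0$.

The closest result is the all-genus Riemann--Roch theorem of Givental \cite{G9}. For any target $X$, it writes the potential as a Wick sum whose vertices are twisted invariants of $X\times B\ZZ_M$. These are related to cohomological invariants by a chain of quantized operators. The indexing by $(r,\zeta)$, the kernel $r/(1-qq')$ used below, and the reading of a Wick sum as a change of polarization all come from there. What we add is a closed evaluation of the twisting, and the resulting equations. The whole twisting reduces to the scalar factor in (\ref{loc}), and all symmetries exchanging the branches of a node are accounted for by the term $u_r$. For the identity symmetry, the reduction of the Todd class to $\kappa$-classes and a factor $q^{1/24}$ is known from three-dimensional gravity \cite{Eb,CEMR}. It leads there to a topological recursion for the {\em fake} Euler characteristics, which ignore the automorphisms of curves.

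Our proof uses the cohomological Witten--Kontsevich theorem, but not the main theorem of \cite{G9}. Targets other than the point are not treated here.

\section*{The Witten--Kontsevich potential at roots of unity}

For $T(z)=\sum_{k\ge0}T_kz^k$, put
\[ F(\varepsilon,T)=\sum_{2g-2+n>0}\frac{\varepsilon^{2g-2+n}}{n!}\int_{\M_{g,n}}T(\psi_1)\cdots T(\psi_n), \]
\[ Y^H(z)=T(z)-\frac z\varepsilon+\sum_{k\ge0}(-z)^{-k-1}\frac{\partial}{\partial T_k}. \]
We need the Witten--Kontsevich theorem \cite{Wi,Ko} in two standard forms. The first is the system of Virasoro constraints \cite{DVV}. The second is the bilinear form \cite{MJD} of the statement that $e^F$ is a KdV tau-function in the times $T_k/(2k+1)!!$. They read
\begin{equation}\label{WK}
\begin{aligned}
\LL_n[Y^H]\,e^F&=0\qquad(n\ge-1),\\
\Res_{p=0}\ p^{2n}X[Y^H](p)\,(e^F\otimes e^F)\,dp&=0\qquad(n\ge0).
\end{aligned}
\end{equation}

The coefficients of all the series $t^{M,\gamma}(z)$ generate $\PP$ freely. Put $\ep_M=\ep^M/\sqrt M$ and
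\[ \Phi^{M,\gamma}=F\big(\ep_M,\ t^{M,\gamma}+v^{M,\gamma}+z/\ep_M\big). \]
Let $\Phi_+^{M,\gamma}$ be the sum of the terms of positive order in $\ep$.

\medskip

{\tt Lemma 1.} {\em The series $\Phi^{M,\gamma}$ converges in $\PP((\ep))$. Moreover, $\Phi_+^{M,\gamma}=O(\ep^{M/42})$, and}
\[ \Phi^{M,\gamma}=\Phi_+^{M,\gamma}+\eta_M M^{-3/2}\,t^{M,\gamma}(0)+\text{terms independent of $t$}. \]

{\tt Proof.} In the sector $a=0$ we have
\begin{equation}\label{shift}
v^{M,0}(z)+\frac z{\ep_M}=\frac z{\ep_M}\Big(1-\frac{e^{Mz}-1}{Mz}\,e^{Mz/24}\Big)=O(z^2),
\end{equation}
while $r\le M/2$ in the other sectors. Give $\varepsilon$ the weight $2$, give $T_0,T_1$ the weight $-1$, and give the other $T_k$ the weight $-2$. Our substitution takes a monomial of weight $w$ to an element of order at least $Mw/2$ in $\ep$. The $t$-dependent part of this element has order at least $M(w+1)/2$. Hence the substitution is a continuous homomorphism on the ring $\mathcal S$ of series with finitely many monomials below each weight.

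A genus-$g$ monomial of $F$ with $n_0$ factors $T_0$ and $n_1$ factors $T_1$ has weight $4g-4+n_0+n_1$. Its indices satisfy $\sum(k_i-1)=3g-3$, which leaves finitely many monomials for given $g,n_0,n_1$. So $F\in\mathcal S$.

The only term of $F$ of negative weight is $\varepsilon T_0^3/6$. Since $v^{M,M/2}(0)=\sqrt{2/M}\,\ep^{-M/2}$, its $t$-dependent contribution of order $\le0$ is the one stated.

Finally, every order that occurs has the form $M(2g-2+\sum(1-1/m_i))$ with $m_i\in\{1,2,\dots,\infty\}$. By Hurwitz's bound, such a number is at least $M/42$ when it is positive. \qed

\medskip

Let $G^{M,a;M',a'}(z,z')$ be the localization, in both variables, of
\[ G_{r,r'}(q,q')=\frac{r\,\delta_{r,r'}}{1-qq'}. \]
It is a power series unless $(M',a')=(M,-a)$. In that case
\begin{equation}\label{prop}
G^{M,a;M,-a}+\frac1{M(z+z')}=\frac1M\Big(\frac{\beta\,e^{\beta(z+z')/24}}{1-e^{\beta(z+z')}}+\frac1{z+z'}\Big)
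\end{equation}
is a power series. Write $[\ ]_+$ and $[\ ]_-$ for the regular and polar parts at $z=0$. Define differential operators $\Delta_1,\Delta_2$ on $\PP$, with constant coefficients and homogeneous of orders $1$ and $2$, by
\[ \Delta_1\,t^{M,a}(z)=[u^{M,a}(z)]_+, \]
\[ \Delta_2\big(t^{M,a}(z)\,t^{M',a'}(z')\big)=G^{M,a;M',a'}(z,z')+\frac{\delta_{M,M'}\,\delta_{a,-a'}}{M(z+z')}. \]
The operator $\Delta=\Delta_1+\Delta_2$ lowers degrees, so $e^\Delta$ is a well-defined invertible operator on $\PP$.

\medskip

{\tt Theorem 2.} {\em We have $\D=e^\Delta\Z$, where $\Z=\exp\sum_{M,\gamma}\Phi_+^{M,\gamma}$.}

\medskip

The next three sections prove this formula.

\section*{Kawasaki's formula and cyclic covers}

Consider the stack of stable curves $C$, possibly disconnected, with unordered marked points. Let $\Omega$ be its cotangent bundle and $I$ its inertia stack. Thus $I$ parameterizes pairs $(C,h)$, where $h$ is an automorphism that may permute the marked points. Put $e=\deg\omega_{C,\log}$, the sum of $2g-2+n$ over the connected components.

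For a bundle $E$ on $I$, write $x$ for the Chern roots of the $\lambda$-eigenbundle of $h$, and put
\[ \Td(E)=\prod_{\lambda=1}\frac x{e^x-1}\ \prod_{\lambda\ne1}\frac1{1-\lambda e^x}. \]
Suppose $h$ cyclically permutes $N$ lines with Chern class $x$, and $h^N$ acts on them by $\mu$. The eigenvalues on their sum are the $N$th roots of $\mu$. So for this sum
\begin{equation}\label{cyc}
\Td=\frac1{1-\mu e^{Nx}}\quad(\mu\ne1),\qquad\qquad\Td=\frac x{e^{Nx}-1}\quad(\mu=1).
\end{equation}

By the K\"unneth formula, $\D$ is the sum of the supertraces defining $\F_{g,n}$, taken over moduli of possibly disconnected curves and weighted by $\ep^e$. The Riemann--Roch formula of Kawasaki \cite{Kaw,To} therefore gives
\begin{equation}\label{kaw}
\D=\int_I\ep^{e}\,\Td(\Omega)\prod_ot_{|o|}(Q_o),\qquad Q_o=\ch\tr_hL_o,
\end{equation}
where $o$ runs over the orbits of marked points. Both steps are explained in \cite[\S\S1--2]{G9}. The degree-$0$ term of $Q_o$ is the eigenvalue $\zeta$ of $h^{|o|}$ on the cotangent line at a point of $o$.

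Call a node {\em balanced} if its stabilizer in $\langle h\rangle$ acts trivially on the product $L'\otimes L''$ of the cotangent lines to the branches. We allow the stabilizer to exchange the branches. An orbit of balanced nodes can be smoothed together with $h$, whereas unbalanced nodes persist in all deformations of $(C,h)$. Hence the pairs with only balanced nodes form a union $I^{bal}$ of components of $I$, in which smooth curves are dense. Let $\D^{bal}$ be its contribution to (\ref{kaw}).

Let $\Delta'$ consist of the terms of $\Delta_1$ with $a\ne0$ and the terms of $\Delta_2$ with $(M',a')\ne(M,-a)$.

\medskip

{\tt Lemma 2.} $\D=e^{\Delta'}\D^{bal}$.

\medskip

{\tt Proof.} Normalize the unbalanced nodes and mark their branches. This preserves $e$ and defines a finite \'etale map $I\to I^{bal}$. Its fiber consists of the $h$-invariant partial matchings of the marked points that produce only unbalanced nodes. The two bundles $\Omega$ differ by the sum of the lines $L'\otimes L''$ at these nodes. A matching is made of pieces of two kinds.

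Two different orbits of the same length $r$ can be glued in $r$ ways. The stabilizer of a node acts on $L'\otimes L''$ through $\zeta\zeta'$, so we need $\zeta\zeta'\ne1$. By (\ref{cyc}), the factor $t_r(Q)t_r(Q')$ is replaced with $r/(1-QQ')$.

An orbit of even length $r$ can be glued to itself in one way, by $h^{r/2}$. This element acts on $L'\otimes L''$ by $\zeta$, so we need $\zeta\ne1$. By (\ref{cyc}), the factor $t_r(Q)$ is replaced with $1/(1-Q)$.

The sum over all such replacements is the effect of $e^{\Delta'}$ on the product $\prod_ot_{|o|}(Q_o)$. \qed

\medskip

The same two kinds of gluing occur in the Laplacian of Getzler and Kapranov \cite{GK}.

The integrand in (\ref{kaw}) is multiplicative under disjoint unions of pairs. So $\log\D^{bal}$ is the integral over the part of $I^{bal}$ where $C/h$ is connected. If moreover $C$ is smooth and $h$ has order $M$, then $C\to C/h$ is a ramified $\ZZ_M$-cover. An orbit of length $r$ with eigenvalue $\zeta$ belongs to a sector $(M,a)$. Here $a$ is the monodromy, since $h^a$ acts on the cotangent line by $e^{2\pi i/m}$.

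Let $H$ be the stack of admissible $\ZZ_M$-covers $\Sigma\to\bar\Sigma$ of stable $l$-pointed curves of genus $g$, with monodromies $a_1,\dots,a_l$ of sum $0$. We regard them as twisted stable maps to $B\ZZ_M$. The stack $H$ is smooth and proper, and has degree $M^{2g-1}$ over $\M_{g,l}$ \cite{ACV,JK}. From now on the classes $\psi_i$ and $\kappa_k$ are pulled back from $\M_{g,l}$, with $\kappa_0=2g-2+l$.

Write $l=l'+l''$. Assume that $a_i\ne0$ for $i>l'$, and that
\[ e=M(2g-2+l)-\sum_{i>l'}r_i>0. \]
Keep the first $l'$ orbits marked, forget the others, and stabilize $\Sigma$. This defines $\rho:H\to I^{bal}$. Over smooth curves, these maps only forget the numbering of the marked orbits and of the unmarked ramified orbits. Therefore
\begin{equation}\label{covers}
\log\D^{bal}=\sum\frac{\ep^e}{l'!\,l''!}\int_H\rho^*\Td(\Omega)\prod_{i\le l'}t_{r_i}(Q_i),\qquad Q_i=\zeta_ie^{\beta_i\psi_i},
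\end{equation}
where the sum is over all such $M,g,l',l''$ and $(a_i)$.

We will need to know what the stabilization contracts. Take a component of a nodal $\bar\Sigma$, of geometric genus $g'$, with $n'\ge1$ nodal branches and retained markings. After forgetting, the degree of $\omega_{\log}$ on its preimage is $M(2g'-2+n'+\sum(1-1/m_i))$, the sum being over its forgotten points. This is positive unless the component is a rational tail whose only markings are two forgotten points with $m_i=2$. The node of such a tail has trivial monodromy, and its preimage consists of $M/2$ rational bridges. Two such tails cannot meet, because $e>0$. So each bridge is contracted to a node, whose smoothing parameter is, up to a unit, the square of that of the node of $\bar\Sigma$.

\section*{The Todd class and Dedekind sums}

Let $\iota$ be the normalization map of the boundary of $H$. Its source parameterizes covers with a chosen node of $\bar\Sigma$. The monodromy at this node determines $r,m,\beta$. Put $\delta=-\psi'-\psi''$, where $\psi',\psi''$ are the classes of the two branches of $\bar\Sigma$. The normal bundle of $\iota$ has Chern class $\delta/m$. For a series $f$ without constant term, which may depend on $m$, write
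\[ \sum_{nodes}f(\delta)=\iota_*\big(m f(\delta)/\delta\big),\qquad\prod_{nodes}e^{f(\delta)}=\exp\sum_{nodes}f(\delta). \]

\medskip

{\tt Proposition.} {\em Define $c_k$ and $E$ by
\[ e^{-\sum_{k>0}c_kz^k}=\frac{e^{Mz}-1}{Mz}\,e^{Mz/24},\qquad E(\delta)=\frac{\beta\delta\,e^{-\beta\delta/24}}{1-e^{-\beta\delta}}. \]
Then $\rho^*\Td(\Omega)$ is equal to}
\[ M^{-3\kappa_0/2}\,e^{\sum_{k>0}c_k\kappa_k}\,\prod_{j=1}^l\sqrt{r_j}\,e^{\pi i s(a_j,M)+\beta_j\psi_j/24}\ \prod_{j>l'}(1-Q_j)\prod_{nodes}E(\delta). \]

{\tt Proof.} {\em Logarithmic forms.} The logarithmic cotangent bundle of the moduli stack is $\Omega_{\log}=\pi_*(\omega\otimes\omega_{\log})$, where $\pi$ is the universal curve. Residues at the nodes give an exact sequence
\[ 0\to\Omega\to\Omega_{\log}\to\pi_*\OO_{\operatorname{Sing}\pi}\to0. \]
It stays exact on $H$, since smooth curves are dense there.

Over a branch of the boundary of $H$ lies one orbit of $N$ nodes of the stabilized curve. Their smoothing parameter cuts out a divisor $D$. For a contracted tail $(N,D)=(M/2,2\delta)$, and otherwise $(N,D)=(r,\delta/m)$. In both cases $ND=\beta\delta$. For each $\lambda$ with $\lambda^N=1$, the orbit contributes a torsion line bundle on $D$ to the $\lambda$-eigensheaf of the cokernel. Its Chern character is $1-e^{-D}$. Now $\log\Td$ is linear in the Chern characters of the eigensheaves, so (\ref{cyc}) with $x=-D$ and $x=0$ gives
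\begin{equation}\label{log}
\rho^*\Td(\Omega)=\rho^*\Td(\Omega_{\log})\prod_{nodes}\frac{\beta\delta}{1-e^{-\beta\delta}}.
\end{equation}

{\em Forgotten orbits.} Let $W$ be the bundle with fiber $H^0(\Sigma,\omega\otimes\omega_{\log})$, where all $l$ orbits are marked. Contracting rational bridges preserves direct images of powers of $\omega$ twisted by the retained markings. So $\rho^*\Omega_{\log}$ is the subbundle of $W$ formed by the differentials with no poles at the forgotten points. The quotient is the sum of the cotangent lines at those points. By (\ref{cyc}),
\begin{equation}\label{forget}
\rho^*\Td(\Omega_{\log})=\Td(W)\prod_{i>l'}(1-Q_i).
\end{equation}

{\em Eigenbundles.} Let $W_j$ be the eigenbundle of $W$ with eigenvalue $e^{2\pi ij/M}$. For $a\in\ZZ_M$, let $\theta(a)\in(0,1]$ be congruent to $a/M$ modulo $1$. Near a marked point of $\Sigma$ with monodromy $a$ and equivariant coordinate $y$, the corresponding eigensheaf is generated by $y^{m\theta(ja)}(dy/y)^2$. Hence $W_j$ is the derived direct image of an $M$th root of
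\[ \omega_{\bar\Sigma,\log}^{2M}\Big(-\sum_iM\theta(ja_i)\,p_i\Big), \]
where the $p_i$ are the markings of $\bar\Sigma$. For such a root, Chiodo's formula \cite[Theorem 1.1.1]{Ch} states that
\begin{multline*}
(k+1)!\,\ch_kW_j=B_{k+1}(2)\,\kappa_k-\sum_iB_{k+1}(\theta(ja_i))\,\psi_i^k\\
+\sum_{b\in\ZZ_M}B_{k+1}(\theta(jb))\,d_{k,b}.
\end{multline*}
Here $B_k$ are the Bernoulli polynomials. The class $d_{k,b}$ is the push-forward of $\frac m2\sum_{s=0}^{k-1}(-\psi')^s(\psi'')^{k-1-s}$ from the stack of covers with a chosen nodal branch of monodromy $b$. We only use three of its properties: $d_{k,b}$ does not depend on $j$; $d_{0,b}=0$; and $\sum_b\beta(b)\,d_{1,b}=\sum_{nodes}\beta\delta$.

{\em Summation over $j$.} Put $\ell_0(x)=\log\frac x{e^x-1}$. For $j\ne0$ put $\ell_j(x)=-\log(1-e^{2\pi ij/M+x})$, with the principal branch. Then
\[ \log\Td(W)=\sum_{j,k}\ell_j^{(k)}(0)\,\ch_kW_j. \]
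We therefore need the sums
\[ S_k(a)=\frac1{(k+1)!}\sum_{j\in\ZZ_M}\ell_j^{(k)}(0)\,B_{k+1}(\theta(ja)). \]
The function $\ell_{-j}(-x)-\ell_j(x)-x$ is constant. Consequently
\[ \ell'_j(0)+\ell'_{-j}(0)=-1,\qquad\ell_{-j}^{(k)}(0)=(-1)^k\ell_j^{(k)}(0)\quad(k\ge2). \]
On the other hand, $B_{k+1}(\theta(-a))=(-1)^{k+1}B_{k+1}(\theta(a))$ for $k\ge1$. Pairing $j$ with $-j$, we find
\[ S_k(a)=0\quad(k\ge2),\qquad S_1(a)=-\frac r4\sum_{n=1}^mB_2\Big(\frac nm\Big)=-\frac\beta{24}. \]
For $k=0$, the number $B_1(\theta(ja))$ equals $(\!(ja/M)\!)$ if $m\nmid j$, and equals $\frac12$ if $m\mid j$. The real part of $\log(1-e^{2\pi ij/M})$ is even in $j$, and its imaginary part is $\pi(\!(j/M)\!)$. The sum of these logarithms over the nonzero multiples of $m$ is $\log r$. Thus
\[ S_0(a)=-\pi i\,s(a,M)-\tfrac12\log r. \]

It follows that the $\psi$-terms of Chiodo's formula contribute to $\Td(W)$ the product over $1,\dots,l$ in the Proposition. The boundary terms contribute $\prod_{nodes}e^{-\beta\delta/24}$.

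In the $\kappa$-terms, write $B_{k+1}(2)=B_{k+1}(1)+(k+1)$. The first summand contributes
\[ \exp\sum_kS_k(0)\kappa_k=M^{-\kappa_0/2}e^{-M\kappa_1/24}. \]
The second contributes the exponential of the series $\sum_j\ell_j(x)=\log\frac x{e^{Mx}-1}$, with each $x^k$, $k\ge0$, replaced by $\kappa_k$. The product of the two is $M^{-3\kappa_0/2}e^{\sum c_k\kappa_k}$. Together with (\ref{log}) and (\ref{forget}), this proves the Proposition. \qed

\section*{Summation over graphs}

We now insert the Proposition into (\ref{covers}). The push-forward of $\prod_{nodes}E(\delta)$ to $\M_{g,l}$ is
\[ \sum_{\Gamma,\,b}\frac{M^{2g-1-h^1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\ (\iota_\Gamma)_*\prod_{edges}\frac{E(\delta)-1}\delta. \]
Here $\Gamma$ is a stable graph and $\iota_\Gamma$ is its gluing map. The label $b$ assigns monodromies to the half-edges. They equal $a_i$ on the legs, are opposite on each edge, and sum to $0$ at each vertex. This is the usual expansion of the exponential of a boundary class by the self-intersection formula; see \cite[Corollary 4]{JPPZ}. The power of $M$ counts, with weight $1/M$, the covers of a nearby smooth curve with the given monodromies along the vanishing cycles.

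That power is the product of a factor $M$ for each edge and a factor $M^{2g'-1}$ for each vertex of genus $g'$. The classes $\kappa_k$, including $\kappa_0$, are additive over vertices. We impose the condition on monodromies at a vertex by inserting $M^{-1}\sum_\gamma\prod\gamma(b)$. A vertex of genus $g'$ with $n'$ half-edges then carries the class $e^{\sum c_k\kappa_k}$ and the number
\[ M^{2g'-2}\,\big(M^{-3/2}\ep^M\big)^{2g'-2+n'}\sum_\gamma\prod\gamma(b)\ =\ \sum_\gamma\ep_M^{\,2g'-2+n'}\prod\frac{\gamma(b)}M. \]
Give each factor $\gamma(b)/M$ to its half-edge, and give the remaining factors $\ep^{-r_i}$ of $\ep^e$ to the forgotten legs. By (\ref{loc}), the ingredients become the following.

A marked leg, summed over its monodromy, carries $t^{M,\gamma}(\psi)$. A forgotten leg carries $\sum_{a\ne0}\gamma(a)v^{M,a}(\psi)$.

Inserting $e^{\sum c_k\kappa_k}$ in all the integrals defining $F(\varepsilon,T)$ amounts to translating $T$ by $\varepsilon^{-1}z(1-e^{-\sum c_kz^k})$; see \cite{MZ}. By (\ref{shift}), this translation is $v^{M,0}+z/\ep_M$. So the vertices with their legs add up to $\sum_\gamma\Phi^{M,\gamma}$.

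An edge replaces a pair of inputs $t^{M,a}(z)\,t^{M,-a}(z')$ with $(E(\delta)-1)/M\delta$, where $\delta=-z-z'$. This is exactly (\ref{prop}).

Hence $\log\D^{bal}$ is the part of positive order in $\ep$ of the sum over connected graphs with vertex functions $\sum_\gamma\Phi^{M,\gamma}$ and propagator (\ref{prop}).

It remains to remove the vertex terms of order $\le0$. Those independent of $t$ form graphs by themselves, and drop out. By Lemma 1, the only other such term is the univalent vertex $\eta_MM^{-1/2}t^{M,0}(0)$, of order $0$. Graphs made only of these vertices drop out as well. In any other connected graph, they are leaves attached to vertices of positive order. Summing over the leaves translates $t^{M,0}(z)$ by
\[ \frac{\eta_M}{\sqrt M}\Big(\frac{e^{Mz/24}}{1-e^{Mz}}+\frac1{Mz}\Big)=[u^{M,0}(z)]_+. \]
This translation and the propagator (\ref{prop}) make up $\Delta-\Delta'$. Wick's formula gives $\D^{bal}=e^{\Delta-\Delta'}\Z$, and Lemma 2 completes the proof of Theorem 2. \qed

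\medskip

{\tt Example.} The following check involves the Dedekind sums and every kind of node. According to \cite[Theorem 5.1]{ACHL}, the series $\chi(\M_{2,1};1/(1-qL))$ equals
\[ \frac1{\prod_{k=2}^6(1-q^k)}-\frac q{(1-q)(1-q^4)(1-q^6)(1-q^8)(1-q^{10})}. \]
Its pole at $q=-i$ says that the jet of $t_1$ at $i$ enters $\F_{2,1}$ as
\[ \frac{1+i}{256}\,i\,t_1'(i)+\frac{21+14i}{256}\,t_1(i). \]
Our formula has three contributions, with $M=4$ at the marked point. The covers with monodromies $(1,3,2,2)$ give
\[ \frac{1+i}{64}\Big[\frac i4\,t_1'(i)+\Big(-\frac{13}6+\frac5{48}+\frac{9+i}8+\frac{33}{16}\Big)t_1(i)\Big], \]
where the four summands come from the four non-constant factors in the Proposition. The cover $(1,1,2)$ with an elliptic tail attached at an unbalanced node gives $\frac{1+i}{16}\cdot\frac9{16}\,t_1(i)$. The same cover with its two-point orbit glued to itself gives $\frac1{16}\cdot\frac12\,t_1(i)$. The totals agree, since $(4+5i)+(9+9i)+8=21+14i$.

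\section*{Virasoro characterization}

We deduce Theorem 1 from Theorem 2. Write $r\nabla$ for the sequence $(r\nabla_r)$. By definition,
\[ (r\nabla)^{M,a}(z)\ t^{M',a'}(z')=G^{M,a;M',a'}(z,z'), \]
expanded in powers of $z'$. The regular part of this series in $z$ is the kernel of $\Delta_2$, and its polar part is $-\delta_{M,M'}\delta_{a,-a'}/M(z+z')$. The first fact gives
\[ e^\Delta\,t^{M,a}\,e^{-\Delta}=t^{M,a}+[u^{M,a}]_++[(r\nabla)^{M,a}]_+. \]
Fix $M$ and $\gamma$, and write $t^{M,\gamma}=\sum T_kz^k$. The second fact and the orthogonality of characters give
\[ [(r\nabla)^{M,\gamma}]_-=\sum_{k\ge0}(-z)^{-k-1}\frac\partial{\partial T_k}. \]
Also $[u^{M,\gamma}]_-=-\eta_MM^{-3/2}/z$. Therefore $\JJ^{M,\gamma}=e^\Delta\,\YY\,e^{-\Delta}$, where
\[ \YY=t^{M,\gamma}+v^{M,\gamma}-\frac{\eta_MM^{-3/2}}z+\sum_{k\ge0}(-z)^{-k-1}\frac\partial{\partial T_k}. \]
The coefficients of $\YY$ differ from those of $Y^H$ by scalars, and different pairs $(M,\gamma)$ involve disjoint sets of variables. This gives the commutation relations.

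The scalar pole of $\YY$ matches the linear term in Lemma 1, so that
\[ \Z^{-1}\,\YY\,\Z=t^{M,\gamma}+v^{M,\gamma}+\sum_{k\ge0}(-z)^{-k-1}\Big(\frac\partial{\partial T_k}+\frac{\partial\Phi^{M,\gamma}}{\partial T_k}\Big). \]
This is the result of applying the substitution of Lemma 1 to $e^{-F}Y^He^F$. The Virasoro constraints (\ref{WK}), divided by $e^F$, are identities in the ring $\mathcal S$, and so they survive the substitution. Hence $\LL_n[\YY]\Z=0$.

Next, expand the bilinear equations (\ref{WK}) in the difference of the two arguments and divide by $e^{2F}$. They become polynomial relations, with constant coefficients, among the derivatives of $F$ of order at least $2$. These relations also survive the substitution, and they do not distinguish $\Phi^{M,\gamma}$ from $\Phi_+^{M,\gamma}$. Scalars cancel in $X[\YY]$, so $\Z$ satisfies the bilinear equations for $\YY$. Conjugation by $e^\Delta$ now yields (i) and (ii).

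For uniqueness, let $J_k$ be the coefficients of $\JJ^{M,\gamma}$. Those with $k<0$ do not involve $\ep$, and $J_0=O(\ep^{-M/2})$. For $k\ge1$, the operator $\ep^MJ_k$ is a scalar modulo $\ep$, equal to $-\sqrt M$ when $k=1$. The only product of two $J_k$ with $k\ge0$ occurring in the constraints is $J_0^2$. It follows that $\ep^M\LL_n$ preserves $\PP[[\ep]]$, and
\begin{equation}\label{rec}
\ep^M\LL_n[\JJ^{M,\gamma}]=C_n\frac\partial{\partial T_{n+1}}+\sum_{k>n+1}C_{n,k}\frac\partial{\partial T_k}+O(\ep),\qquad C_n\ne0.
\end{equation}
There is no scalar term modulo $\ep$, because the operator kills $\D=1+O(\ep)$.

Given a solution of (i), subtract an element of $\CC[[\ep]]\D$ to make it vanish at $t=0$. Suppose the difference is nonzero. Its lowest coefficient in $\ep$ is a polynomial killed by the leading parts of all the operators (\ref{rec}). By triangularity it depends on none of the variables, and so it is zero, a contradiction. Thus (\ref{rec}) is a recursion, which determines all derivatives of each coefficient of $\D$ from the preceding coefficients.

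This determines $\log\D$ up to terms independent of $t$, and hence all $\F_{g,n}$ with $n>0$. The numbers $\F_{g,0}=\chi(\M_g;\OO)$, $g\ge2$, follow from these. Indeed, $\M_{g,r}$ resolves the $r$th fiber power of the universal curve over $\M_g$, whose singularities are toric and hence rational. By the K\"unneth formula, the supertrace of an $r$-cycle on $H^*(\M_{g,r};\OO)$ is $\chi(\M_g;1-\Psi^r\mathbb E^*)$, where $\mathbb E$ is the Hodge bundle. (This is a case of the string equation of \cite{ACHL}.) By Kawasaki's formula it is a quasi-polynomial in $r$, whose value at $r=0$ is $(1-g)\F_{g,0}$. Theorem 1 is proved. \qed

\section*{Genus $0$ as the classical limit}

Here we derive (\ref{cone}) from the constraints (i). Work modulo a power of $\gL_+$, extending scalars to $\CC$ where roots of unity occur. After differentiating, substitute $t_r=\ep^{-r}\Psi^r\bt$.

The genus-$g$ terms of $\log\D$ with index $k$ now have order $k(2g-2)$ in $\ep$. A derivative in $t_r$ raises the order by $r$, and vanishes unless $k\mid r$. So the second derivatives of $\log\D$ are $O(1)$, and
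\[ Y_r:=\D^{-1}(\JJ_r\D)=\ep^{-r}\,\Psi^r\J+O(1). \]
Let $\B$ be the linear map $z^k\mapsto x^{k-1/2}/(2k-1)!!$. Take the Fourier transform of the constraints in $\gamma$. For each $c\in\ZZ_M$, we find that the negative powers of $x$ in
\[ \sum_{a+a'=c}\B(Y^{M,a})\,\B(Y^{M,a'}) \]
have coefficients $O(1)$.

Put $y(z)=e^{z/24}\J|_{q=e^z}$. For $M=1$, the coefficient of $\ep^{-2}$ gives
\begin{equation}\label{one}
\B(y)^2\in\gL[[x]].
\end{equation}
For $M>1$ and $c$ prime to $M$, only $\{a,a'\}=\{0,c\}$ contributes to the coefficient of $\ep^{-M-1}$. So for every primitive $M$th root of unity $\zeta$,
\begin{equation}\label{two}
\B\big((\Psi^My)(Mz)\big)\cdot\B\big(e^{z/24M}\J|_{q=\zeta e^{z/M}}\big)\in\gL[[x]].
\end{equation}

The map $\B$ turns division by $z$ into $2\,d/dx$. Hence it turns multiplication by $e^{\tau/z}$, $\tau\in\gL_+$, into the translation $x\mapsto x+2\tau$. Modulo $\gL_+$, the series (\ref{one}) is $x+O(x^2)$, so it has a unique root $2\tau\in\gL_+$. Then $\B(e^{\tau/z}y)^2$ is $x$ times a unit of $\gL[[x]]$. Square roots of units lift uniquely modulo nilpotents, so $\B(e^{\tau/z}y)$ is $x^{1/2}$ times a unit of $\gL[[x]]$. In other words, $e^{\tau/z}y$ is $z$ times a unit of $\gL[[z]]$.

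Translating (\ref{two}) by $2\Psi^M(\tau)/M$, we conclude that
\[ e^{\Psi^M(\tau)/Mz}\,\J|_{q=\zeta e^{z/M}}\in\gL[[z]]. \]
These are the conditions of the adelic characterization in \cite{G3}, and we finish as there. Define $\nu\in\gL_+$ by $\sum_k\Psi^k(\nu)/k^2=\tau$. At $q=\zeta e^{z/M}$, the exponent in (\ref{cone}) has polar part $-\Psi^M(\tau)/Mz$. So the quotient of $\J$ by the exponential has no poles at roots of unity, and it vanishes at $q=1$. Thus $\J$ has the form (\ref{cone}).

Conversely, take the Laurent polynomial part of (\ref{cone}) and subtract $1-q$. To first order in $\gL_+$ the result is $\nu+(1-q)(p-1)$. So this operation is a bijection from the pairs $(\nu,p)$ to the inputs $\bt$, and every function (\ref{cone}) is a value of $\J$.

\section*{Generalization to powers of the $\kappa$-bundle}

Let $\mathcal A=\langle\omega_{\log},\omega_{\log}\rangle$ be the Deligne pairing, an ample line bundle on $\M_{g,n}$ with Chern class $\kappa_1$. Fix $d\in\ZZ$ and insert $\mathcal A^d$ in the definition of $\F_{g,n}$. The fake versions of such Euler characteristics are the ones studied in \cite{Eb}.

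\medskip

{\tt Theorem 3.} {\em Theorem 2, the equations (i) and (ii), and the uniqueness of the solution of (i) up to a factor in $\CC[[\ep]]$ hold for the twisted potential, with $v_r=\ep^{-r}q^{-d}(1-q)$.}

\medskip

{\tt Proof.} The bundle $\mathcal A$ is multiplicative under disjoint unions and is unchanged by normalizing nodes and marking their branches. So Lemma 2 still holds.

When all orbits on $\Sigma$ are marked, $\omega_{\log}$ is pulled back from $\bar\Sigma$. Hence $h$ acts trivially on the pairing, whose Chern class is $M\kappa_1$. By bilinearity and adjunction, forgetting an orbit $o$ divides the pairing by $L_o$. So the integrand in (\ref{covers}) acquires the factor $e^{dM\kappa_1}\prod_{i>l'}Q_i^{-d}$.

In the summation over graphs, this multiplies $v_r$ by $q^{-d}$ in every sector. The term of $v^{M,0}$ linear in $z$ and the number $v^{M,M/2}(0)^2$ do not change. So Lemma 1 and the remaining arguments apply as before. \qed

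\end{document}
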